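\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Partition-transitivity and signed tilings of the symmetric group by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n^*$ be the set of transpositions in $S_n$, and let $T_n=T_n^*\cup\{\id\}$. Fang and Xia proved that in a tiling $(T_n,Y)$ of $S_n$, the set $Y$ is $\lambda$-transitive for every partition $\lambda$ with nonnegative content sum. We show that this property and the size of $Y$ together characterize tilings. We then give a necessary condition in terms of modular composition factors of Specht modules. For $n\equiv0,1\pmod4$, it rules out a tiling whenever $|T_n|$ has a prime divisor $p\geq\sqrt n+(\sqrt5-1)/2$, where $p\geq\sqrt n+1$ was needed before. When the size of the tile is squarefree, the condition is equivalent to the existence of a tiling with integer weights, and we prove that $T_n^*$ has such a tiling for infinitely many $n$. The conjecture that neither set tiles $S_n$ for $n\geq4$ remains open, but its integer relaxation is therefore false.
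\end{abstract}

\section{Introduction}

Two subsets $X$ and $Y$ of a group $G$ form a \emph{tiling} $(X,Y)$ if multiplication $X\times Y\to G$ is a bijection, and we then say that $X$ \emph{tiles} $G$. Throughout, $n\geq3$ and
\[
T_n^*:=\{(i,j)\mid1\leq i<j\leq n\},\qquad T_n:=T_n^*\cup\{\id\}.
\]
The question whether these sets tile $S_n$ goes back to Rothaus and Thompson~\cite{RT}, who showed that a prime divisor $p\geq\sqrt n+2$ of $|T_n|$ prevents a tiling. Nomura~\cite{Nomura} later proved that $Y$ is $k$-transitive for all $k<n/2$ in any tiling $(T_n,Y)$.

Fang and Xia~\cite{FX} unified these results by means of a notion of Martin and Sagan~\cite{MS}. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)\vdash n$, consider the ordered partitions of $\{1,\dots,n\}$ into blocks of sizes $\lambda_1,\dots,\lambda_\ell$. A nonempty set $Y\subseteq S_n$ is \emph{$\lambda$-transitive} if the number of its elements taking one such ordered partition to another does not depend on the pair. The box in row $i$ and column $j$ of the Young diagram has \emph{content} $j-i$, and $c(\lambda)$ denotes the sum of the contents.

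\begin{theorem}[Fang--Xia~\cite{FX}]\label{thm:FX}
Let $(T_n,Y)$ be a tiling of $S_n$. For each $\lambda\vdash n$ with $c(\lambda)\geq0$, the set $Y$ is $\lambda$-transitive and $|T_n|$ divides $\lambda_1!\cdots\lambda_\ell!$. In particular, every prime divisor of $|T_n|$ is less than $\sqrt n+1$.
\end{theorem}

They obtained the same transitivity and divisibility for $T_n^*$ when $c(\lambda)>0$, and conjectured that neither set tiles $S_n$ for $n\geq4$ \cite[Conjecture~4.1]{FX}. We do not settle this conjecture. We strengthen both the first and the last assertion of Theorem~\ref{thm:FX}, and we show that linear and divisibility arguments alone cannot prove the conjecture.

\subsection{Main results of the paper}

Our first result turns the necessary condition of Fang and Xia into a characterization.

\begin{theorem}\label{thm:converse}
Let $Y\subseteq S_n$.
\begin{enumerate}[{\rm(a)}]
\item If $Y$ is $\lambda$-transitive for all $\lambda\vdash n$ with $c(\lambda)\geq0$, then $|Y|\geq n!/|T_n|$. The sets attaining this bound are exactly those for which $(T_n,Y)$ is a tiling.
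\item The pair $(T_n^*,Y)$ is a tiling if and only if each of $Y\cap A_n$ and $Y\setminus A_n$ has size $(n-2)!$ and is $\lambda$-transitive for all $\lambda\vdash n$ with $c(\lambda)>0$.
\end{enumerate}
\end{theorem}

From now on, $X$ is either $T_n$ or $T_n^*$, and $\varepsilon:=|X|-\binom n2\in\{0,1\}$. Write $\overline A$ for the sum of a subset $A$ in the group ring, so that $(X,Y)$ is a tiling precisely when $\overline X\,\overline Y=\overline{S_n}$.

\begin{definition}
A \emph{signed tiling} by $X$ is an element $F\in\Z S_n$ with $\overline XF=\overline{S_n}$. For a prime $p$, a partition $\lambda$ is \emph{$p$-admissible} if the reduction modulo $p$ of the Specht module $S^\lambda$ has a trivial composition factor.
\end{definition}

\begin{theorem}\label{thm:modular}
If there is a signed tiling by $X$, and in particular if $X$ tiles $S_n$, then for each prime divisor $p$ of $|X|$ there is a $p$-admissible $\lambda\vdash n$ with $c(\lambda)=-\varepsilon$. If $|X|$ is squarefree, this condition is also sufficient for a signed tiling to exist.
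\end{theorem}

For primes close to $\sqrt n$, the condition contains a parity obstruction, which gives the following improvement of Theorem~\ref{thm:FX}.

\begin{theorem}\label{thm:golden}
Let $n\equiv0$ or $1\pmod4$. If $1+n(n-1)/2$ has a prime divisor
\[
p\geq\sqrt n+\frac{\sqrt5-1}{2},
\]
then $T_n$ does not tile $S_n$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:golden} excludes $n=195521=442^2+157$, for which
\[
|T_n|=19114132961=7\cdot11^4\cdot421\cdot443.
\]
This $n$ passes every divisibility test in Theorem~\ref{thm:FX}. Indeed, a partition of $n$ with $\lambda_1\leq442$ is dominated by $(442^{442},157)$ and so has negative content sum, while $|T_n|$ divides $443!$. The constant $(\sqrt5-1)/2$ is the point at which the obstruction from $p$ disappears; see Subsection~\ref{subsec:golden}.
\end{remark}

Small primes behave in the opposite way.

\begin{theorem}\label{thm:small}
If $p\leq n^{1/120}$ is a prime divisor of $|X|$, then there is a $p$-admissible $\lambda\vdash n$ with $c(\lambda)=-\varepsilon$. Hence a signed tiling by $X$ exists whenever $|X|$ is squarefree and has no prime divisor greater than $n^{1/120}$.
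\end{theorem}

\begin{corollary}\label{cor:infinite}
For infinitely many $n$, there is a signed tiling of $S_n$ by $T_n^*$.
\end{corollary}

\subsection{More background}

Tilings by $T_n$ are the perfect single-error-correcting codes in the Cayley metric. Abiad, Jaramillo-Velez, Morris and Rosenthal~\cite{AJMR} showed that the quadratic ratio-type bound for this metric agrees with the sphere-packing bound for all $n\geq14$. Somlai, Xia and Zhou~\cite{SXZ} proved that no nonidentity conjugacy class other than $T_n^*$ can tile $S_n$. In the Johnson scheme, Etzion, Zhang and Zhong~\cite{EZZ} recently excluded all nontrivial perfect codes, using divisibility conditions and Lloyd's theorem.

Theorem~\ref{thm:converse}(a) and its proof are modelled on the Bierbrauer--Friedman bound for orthogonal arrays~\cite{Bierbrauer,Friedman} and its equality case~\cite{Potapov}. The idea of testing the strength of divisibility conditions by allowing integer weights comes from the work of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson} on designs.

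\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the representation theory that we use. Theorems~\ref{thm:converse} and~\ref{thm:modular} are proved in Section~\ref{sec:criteria}. Section~\ref{sec:admissible} studies the content sums of $p$-admissible partitions and deduces the remaining results. Section~\ref{sec:discussion} describes what is left open.

\section{Representation-theoretic results}\label{sec:prelim}

\subsection{Ordinary representations of $S_n$}

We write $\unrhd$ for the dominance order and $\lambda'$ for the conjugate of $\lambda$. The algebra $\mathbb CS_n$ is the direct sum of simple ideals $I^\lambda$, one for each $S^\lambda$. These ideals are pairwise orthogonal for the inner product in which $S_n$ is an orthonormal basis. The next lemma is standard; see~\cite{DS,James}.

\begin{lemma}\label{lem:content}
The central element $\overline X$ acts on $S^\lambda$ and on $I^\lambda$ as the scalar $c(\lambda)+\varepsilon$. If $\mu\rhd\lambda$, then $c(\mu)>c(\lambda)$. Moreover, $S^{\lambda'}\cong S^\lambda\otimes\mathrm{sgn}$ and $c(\lambda')=-c(\lambda)$.
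\end{lemma}

A nonempty set $Y$ is $\lambda$-transitive exactly when $\overline Y-(|Y|/n!)\overline{S_n}$ annihilates the permutation module on ordered partitions of shape $\lambda$. Young's rule therefore gives the following.

\begin{lemma}[Martin--Sagan~\cite{MS}]\label{lem:MS}
A nonempty set $Y\subseteq S_n$ is $\lambda$-transitive if and only if $\overline Y$ annihilates $S^\mu$ for all $\mu\unrhd\lambda$ with $\mu\neq(n)$.
\end{lemma}

\subsection{Modular representations of $S_n$}

Let $p$ be a prime. We need two general facts, for which see~\cite{CR}.

\begin{lemma}\label{lem:brauer}
Let $G$ be a finite group.
\begin{enumerate}[{\rm(a)}]
\item For a $\Z G$-lattice $L$, the composition factors of $L/pL$ depend only on the character of $L$.
\item There is an idempotent $e\in\F_pG$ such that a finite-dimensional left $\F_pG$-module $V$ has a trivial composition factor if and only if $eV\neq0$, and such that the right module $e\F_pG$ has socle $\F_p\overline G$.
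\end{enumerate}
\end{lemma}

In (b), $e$ is a primitive idempotent belonging to the trivial module. Our supply of $p$-admissible partitions comes from the next two lemmas.

\begin{lemma}[{James~\cite[Theorem~24.4]{James}}]\label{lem:james}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$. Suppose that for each $i<\ell$, some power of $p$ greater than $\lambda_{i+1}$ divides $\lambda_i+1$. Then $S^\lambda$ has a trivial submodule in characteristic $p$, and so $\lambda$ is $p$-admissible.
\end{lemma}

Given $q$, a partition $\lambda$ with at most $q$ rows is determined by its $q$ distinct \emph{beads} $\lambda_r+q+1-r$, where $1\leq r\leq q$. When comparing two partitions, we use the same $q$. Let $\mathrm{ord}_p$ denote the $p$-adic valuation.

\begin{lemma}[Jantzen--Schaper; see~\cite{JM}]\label{lem:JS}
For each $\lambda\vdash n$ there are integers $J_{\lambda\nu}$ such that, in the Grothendieck group of $\F_pS_n$, the element $\sum_{\nu\lhd\lambda}J_{\lambda\nu}[S^\nu]$ is a sum of composition factors of $S^\lambda$, with repetitions allowed. Here $J_{\lambda\nu}=0$ unless $\nu$ arises from $\lambda$ by replacing two beads $a<b$ with $a+h$ and $b-h$, where $0<h<b-a$. In that case,
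\[
J_{\lambda\nu}=\pm\big(\mathrm{ord}_p(h)-\mathrm{ord}_p(b-a-h)\big).
\]
\end{lemma}

The formula is often stated with $\nu\rhd\lambda$. The two forms differ by tensoring with the sign representation.

\section{Criteria for tilings and signed tilings}\label{sec:criteria}

\subsection{Proof of Theorem~\ref{thm:converse}}

Let $Y$ have the transitivity in (a), and let $f_\mu$ be the component of $\overline Y$ in $I^\mu$. Then $f_{(n)}=(|Y|/n!)\overline{S_n}$. By Lemma~\ref{lem:MS}, every other nonzero component has $c(\mu)\leq-1$. As $\id\in T_n$, we obtain
\[
|Y|\leq\langle\overline{T_n}\,\overline Y,\overline Y\rangle
=\frac{|T_n||Y|^2}{n!}+\sum_{c(\mu)\leq-1}\big(c(\mu)+1\big)\|f_\mu\|^2
\leq\frac{|T_n||Y|^2}{n!}.
\]
Thus $|Y|\geq n!/|T_n|$. If equality holds, then $f_\mu=0$ whenever $c(\mu)<-1$, and so $\overline{T_n}\,\overline Y=|T_n|f_{(n)}=\overline{S_n}$. Conversely, in a tiling $(T_n,Y)$ the set $Y$ has size $n!/|T_n|$, and it has the required transitivity by Theorem~\ref{thm:FX}.

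For (b), let $Z$ be the intersection of $Y$ with a coset of $A_n$, and let $C$ be the other coset. The pair $(T_n^*,Y)$ is a tiling if and only if $\overline{T_n^*}\,\overline Z=\overline C$ for both choices of $Z$. If this equation holds, then $|Z|=(n-2)!$. Also, $\overline C$ annihilates $S^\mu$ for $\mu\neq(n),(1^n)$, so $\overline Z$ annihilates $S^\mu$ whenever $\mu\neq(n)$ and $c(\mu)>0$. Lemmas~\ref{lem:content} and~\ref{lem:MS} give the transitivity.

Conversely, suppose that $Z$ has the stated size and transitivity. Since the sign is constant on $Z$, the element $\overline Z$ annihilates $S^\mu$ if and only if it annihilates $S^{\mu'}$. Hence it annihilates $S^\mu$ whenever $\mu\neq(n),(1^n)$ and $c(\mu)\neq0$. It follows that $\overline{T_n^*}\,\overline Z\in I^{(n)}\oplus I^{(1^n)}$, so its coefficients are constant on each coset of $A_n$. They vanish outside $C$ and add up to $n!/2$. Thus $\overline{T_n^*}\,\overline Z=\overline C$. \qed

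\subsection{Proof of Theorem~\ref{thm:modular}}

Let $L:=\{h\in\Z S_n\mid\overline Xh=0\}$. This is a two-sided ideal, and its complexification is the sum of the $I^\lambda$ with $c(\lambda)=-\varepsilon$. Let $p$ be a prime divisor of $|X|$. Since $\Z S_n/L$ is torsion-free, $V:=L/pL$ embeds as a two-sided ideal of $\F_pS_n$. We claim that the following are equivalent:
\begin{enumerate}[(i)]
\item $\overline XF=(|X|/p)\overline{S_n}$ for some $F\in\Z S_n$;
\item $\overline{S_n}\in V$;
\item the left module $V$ has a trivial composition factor;
\item some $p$-admissible $\lambda\vdash n$ has $c(\lambda)=-\varepsilon$.
\end{enumerate}
The equation in (i) says that $\overline{S_n}-pF\in L$, so (i) and (ii) are equivalent. So are (iii) and (iv), by Lemma~\ref{lem:brauer}(a). Clearly (ii) implies (iii). If (iii) holds, take $e$ as in Lemma~\ref{lem:brauer}(b). Then $eV$ is a nonzero right submodule of $e\F_pS_n$, whence $\overline{S_n}\in eV\subseteq V$. This proves the claim.

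Multiplying a signed tiling by $|X|/p$ gives (i), and hence (iv). Conversely, if $|X|$ is squarefree, the numbers $|X|/p$ have greatest common divisor $1$. An integer combination of the elements $F$ in (i) is then a signed tiling. \qed

\section{Content sums of $p$-admissible partitions}\label{sec:admissible}

\subsection{Technical lemmas}\label{subsec:technical}

A \emph{$p$-chain} is a sequence of partitions $\varnothing=\lambda^{(0)}\subset\dots\subset\lambda^{(n)}$ in which step $k$ adds one box, whose content is congruent to $k-1$ modulo $p$.

\begin{lemma}\label{lem:chain}
Every $p$-admissible partition is the last term of a $p$-chain. In any $p$-chain, $\lambda^{(k)}$ has at most $\lceil k/(p-1)\rceil$ rows.
\end{lemma}

\begin{proof}
If $\lambda\vdash k$ is $p$-admissible, then $c(\lambda)\equiv\binom k2\pmod p$, as the sum of the transpositions acts on the trivial module as $\binom k2$. By the branching rule, the removal of some box leaves a $p$-admissible partition. The content of this box is congruent to $\binom k2-\binom{k-1}2=k-1$, and induction gives the chain.

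The first boxes of two consecutive rows have contents differing by $-1$. The steps at which they are added therefore differ by at least $p-1$, which gives the bound on the rows.
\end{proof}

For the rest of this subsection, let $p$ be odd, and let
\[
n=(p-1)^2+s,\qquad1\leq s\leq p-2,\qquad t:=p-1-s.
\]
Fix a $p$-chain ending in $\lambda\vdash n$. Its terms have at most $p$ rows, and we display them on James's abacus with $q=p$ beads. The bead $x+p\ell$, where $1\leq x\leq p$, lies on \emph{runner} $x$ at \emph{level} $\ell\geq0$.

Initially each runner has one bead, at level $0$. Step $k$ moves a bead from runner $k-1$ to runner $k$, with indices modulo $p$. The bead keeps its level, except that it gains one in passing from runner $p$ to runner $1$. Consequently, after step $(j-1)p+i$ with $1\leq i\leq p-1$, runner $p$ is empty, runner $i$ has two beads, every other runner has one, and the levels add up to $j$.

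Consider the moment after step $j(p-1)=(j-1)p+(p-j)$, where $1\leq j\leq p-1$. By Lemma~\ref{lem:chain}, the beads $1,\dots,p-j$ have not moved. The other $j$ beads lie on the runners $p-j,\dots,p-1$, one on each. Let $v^{(j)}=v_1\cdots v_j$ be the word formed by their levels. Its letters add up to $j$.

For $1\leq r\leq j$, step $j(p-1)+r$ moves one of the two beads off the runner of $v_r$. Let $y_r$ be the level of the bead that moves and $u_r$ the level of the bead that stays, and put $y_0:=0$. Beads on one runner have distinct levels, so as far as the chain extends,
\begin{equation}\label{eq:rule}
y_{r-1}\neq v_r\quad\text{and}\quad\{u_r,y_r\}=\{y_{r-1},v_r\}.
\end{equation}
If $j\leq p-2$, the bead that leaves runner $p-1$ goes on to runner $p-j-1$, since the beads $1,\dots,p-j-1$ have not moved by step $(j+1)(p-1)$. Hence
\begin{equation}\label{eq:next}
v^{(j+1)}=(y_j+1)\,u_1\cdots u_j.
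\end{equation}
We record two consequences of~\eqref{eq:rule}, for $1\leq m\leq j$.
\begin{enumerate}[(A)]
\item If $u_1,\dots,u_{m-1}$ are nonzero, then $y_r=0$ and $u_r=v_r$ for $1\leq r<m$.
\item If in addition $v_m,\dots,v_j\in\{0,1\}$, then $v_m=1$, and $u_r=1-y_r=v_{r+1}$ whenever $m\leq r<j$ and $u_r$ is defined.
\end{enumerate}

Call a word \emph{separated} if its letters lie in $\{0,1,2\}$ and every $2$ precedes every $0$. Call $v_1\cdots v_j$ \emph{symmetric} if $v_r+v_{j+1-r}=2$ for all $r$.

\begin{lemma}\label{lem:symmetric}
If $v^{(j)}$ is separated, then it is symmetric.
\end{lemma}

\begin{proof}
We use induction, starting from $v^{(1)}=1$. Suppose that the word~\eqref{eq:next} is separated. Its letters have average $1$, so it has equally many $0$'s and $2$'s, and it cannot end in $2$. Also $y_j+1\leq2$. Thus $\{u_j,y_j\}=\{0,1\}$, and the two outer letters of~\eqref{eq:next} add up to $2$.

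Let $m$ be the least index with $u_m=0$, or $m=j$ if there is none. The levels $y_{m-1},v_m,\dots,v_j$ are a rearrangement of $u_m,\dots,u_j,y_j$, and so they lie in $\{0,1\}$. By (A) and (B),
\[
v^{(j)}=u_1\cdots u_{m-1}\,1\,u_m\cdots u_{j-1},
\]
where the displayed $1$ follows every $2$ and precedes every $0$. So $v^{(j)}$ is separated, and hence symmetric. The displayed $1$ belongs to its central run of $1$'s, and deleting it leaves a symmetric word $u_1\cdots u_{j-1}$. Therefore~\eqref{eq:next} is symmetric.
\end{proof}

Give the bead on runner $x$ at level $\ell$ the \emph{weight} $(\ell-1)x+p(\ell-1)(\ell-2)/2$. For $\ell=0,1,2$ this is $p-x$, $0$, $x$ respectively, and for $\ell\geq3$ it exceeds $p$. Let $K(\lambda)$ be the total weight of the beads of $\lambda$. Note that the runner of $\lambda$ with two beads is $s+1$, and that a bead at level $0$ on it has weight $t$.

\begin{lemma}\label{lem:low}
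Suppose that $\lambda\vdash n$ ends a $p$-chain and $K(\lambda)<p$.
\begin{enumerate}[{\rm(a)}]
\item Runner $s+1$ has a bead at level $0$.
\item For $1\leq r\leq s$, runner $r$ has a bead at level $0$ if and only if runner $p-1-r$ has a bead at level $2$.
\item If none of the runners $1,\dots,s$ has a bead at level $0$, then $K(\lambda)-t$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j=p-1$ and $v=v^{(p-1)}$. The beads of $\lambda$ have levels $u_1,\dots,u_s$ on the first $s$ runners, $y_s$ and $v_{s+1}$ on runner $s+1$, and $v_r$ on each runner $r$ with $s+1<r<p$. Since $K(\lambda)<p$, no level exceeds $2$, and every bead at level $2$ is on a strictly earlier runner than every bead at level $0$.

First suppose that $u_1,\dots,u_s$ are nonzero. By (A), $\lambda$ consists of the beads recorded in $v$ and a bead at level $0$ on runner $s+1$. So $v$ is separated, and hence symmetric. The letters $v_x=2$ and $v_{p-x}=0$ thus occur in pairs, each pair having weight $2x$. This proves (c). By~\eqref{eq:rule}, the letters $v_1,\dots,v_{s+1}$ are nonzero.

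Otherwise, let $m\leq s$ be least with $u_m=0$. All the beads on runners $m,\dots,p-1$ have level at most $1$, so (A) and (B) apply. Again $v$ is separated, and hence symmetric. The two beads on runner $s+1$ have levels $0$ and $1$.

This proves (a). In both cases, the beads of $\lambda$ at level $2$ lie exactly on the runners $x$ with $v_x=2$. In both cases we also have, for $r\leq s$, that $u_r=0$ if and only if $v_{r+1}=0$. By symmetry, the latter means $v_{p-1-r}=2$, which proves (b).
\end{proof}

Let $\mu:=((p-1)^{p-1},s)$, which is $p$-admissible by Lemma~\ref{lem:james}. It has a bead at level $1$ on each of the runners $1,\dots,p-1$ and a bead at level $0$ on runner $s+1$, so $K(\mu)=t$. Moving a bead from $b$ to $b+1$ adds a box of content $b-p$. Up to a constant, the content sum is therefore the sum of $(b-p)(b-p-1)/2$ over the beads $b$. For $b=x+p\ell$, this term equals $\binom x2+(\ell-1)\binom p2$ plus $p$ times the weight of $b$. Hence
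\begin{equation}\label{eq:weight}
c(\lambda)=c(\mu)+p\big(K(\lambda)-t\big)
\end{equation}
for every $\lambda\vdash n$ with at most $p$ rows that has as many beads on each runner as $\mu$.

\begin{proposition}\label{prop:odd}
Let $E\leq s$ be an odd integer. There is a $p$-admissible $\lambda\vdash n$ with $c(\lambda)=c(\mu)+pE$ if and only if $E\geq2t+1$.
\end{proposition}

\begin{proof}
If $\lambda$ exists, then $K(\lambda)=t+E<p$ by~\eqref{eq:weight}. By Lemma~\ref{lem:low}(c), some runner $r\leq s$ has a bead at level $0$. Parts (a) and (b) then give
\[
t+E\geq t+(p-r)+(p-1-r)\geq3t+1.
\]

Conversely, let $E=2x+1$ with $x\geq t$, and put $r:=p-1-x$, so that $1\leq x<r\leq s$. Obtain $\lambda$ from $\mu$ by raising the bead on runner $x$ to level $2$ and lowering the bead on runner $r$ to level $0$. Then $K(\lambda)=t+E$, so $\lambda$ has the required content sum. Lemma~\ref{lem:JS}, with $a=r$, $b=x+2p$ and $h=p$, gives $J_{\lambda\mu}=\pm(1-\mathrm{ord}_p(E))=\pm1$.

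Let $\nu\lhd\lambda$ be $p$-admissible with $J_{\lambda\nu}\neq0$. Then $K(\nu)<K(\lambda)<p$. By Lemma~\ref{lem:low}(b), $\nu$ has both or neither of the beads $a$ and $b$. If it had both, part (a) would give $K(\nu)\geq K(\lambda)$. So $a$ and $b$ are the two beads that are replaced. The new beads lie on runners $x$ and $r$, with levels $(1,1)$ or $(0,2)$, and the second option would give $K(\nu)>p$. Thus $\nu=\mu$. The trivial module therefore has nonzero coefficient in the sum in Lemma~\ref{lem:JS}, and $\lambda$ is $p$-admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:golden}}\label{subsec:golden}

Suppose that $T_n$ tiles $S_n$. As $|T_n|$ is odd, so is $p$. Theorem~\ref{thm:FX} gives $n>(p-1)^2$. Put $s:=n-(p-1)^2$, $t:=p-1-s$, $\sigma:=t+1/2$ and $\theta:=(\sqrt5-1)/2$. From $n\leq(p-\theta)^2$ and $\theta^2<1/2$ we get
\[
\sigma>(2\theta-1)p=(\sqrt5-2)p,\quad\text{and hence}\quad\sigma^2+4p\sigma>p^2.
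\]
In particular $t\geq1$, so we are in the setting of Subsection~\ref{subsec:technical}.

By Theorem~\ref{thm:modular}, some $p$-admissible $\lambda\vdash n$ has $c(\lambda)=-1$. By~\eqref{eq:weight}, there is an integer $E$ with
\[
pE=-1-c(\mu)=s(p-1)-\binom s2-1.
\]
Clearly $E<s$. Since $s\equiv n\pmod4$, the number $\binom s2$ is even, and so $E$ is odd. Substituting $s=p-1-t$, we find
\[
E=\frac{p^2-p-\sigma^2-7/4}{2p}<\frac{p^2-\sigma^2}{2p}<2\sigma=2t+1.
\]
This contradicts Proposition~\ref{prop:odd}. \qed

\begin{remark}
The last display shows that $E\geq2t+1$ if and only if $\sigma^2+4p\sigma\leq p^2-p-7/4$. Moreover, $p-\sqrt n=1/2+\sigma/(2p)+O(1/p)$. Fix $\theta'<\theta$, and let $n\equiv0,1\pmod4$ be large. By Proposition~\ref{prop:odd}, every prime divisor $p$ of $|T_n|$ with $\sqrt n+1/2<p\leq\sqrt n+\theta'$ satisfies the condition in Theorem~\ref{thm:modular}. In this sense $\theta$ is the best constant that the condition can give.
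\end{remark}

\subsection{Proof of Theorem~\ref{thm:small}}

By Theorem~\ref{thm:modular}, only the first assertion needs proof. For a partition $\lambda$ of size $|\lambda|$, define
\[
\Delta(\lambda):=\binom{|\lambda|}2-c(\lambda)=\sum_{i<j}(\lambda_i+1)\lambda_j.
\]
We construct $\lambda\vdash n$ with $\Delta(\lambda)=|X|$ that satisfies the hypothesis of Lemma~\ref{lem:james}. Put
\[
M:=p^{19}(p^2-1)\quad\text{and}\quad Z:=p^{13}\lceil\sqrt n\,\rceil,
\]
and recall that $\sqrt n\geq p^{60}$. The top and bottom rows of $\lambda$ will make $\Delta(\lambda)$ close to $|X|$ and congruent to it modulo $M$. The middle rows will absorb the remaining error.

\medskip\noindent\emph{The middle rows.}
Start with $MZ$ rows of each of the lengths $p^{20}-1,p^{18}-1,\dots,p^4-1$. This partition has size at most $2p^{20}MZ\leq4p^{54}\sqrt n\leq n/16$. For each of the eight values $j\in\{5,7,\dots,19\}$, replace $x_j$ rows of length $p^{j+1}-1$ and $px_j$ rows of length $p^{j-1}-1$ by $(p+1)x_j$ rows of length $p^j-1$. This preserves the size and the number of rows.

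Write $h_j:=p^{j-1}(p-1)/2$. The replacement moves a rectangle of $x_jp^j(p-1)$ boxes to another rectangle, and lowers their average content by $(p+1)(x_j+2h_j)/2$. So it increases $\Delta$ by
\[
\tfrac12p^j(p^2-1)\big((x_j+h_j)^2-h_j^2\big).
\]
We take $x_j=p^{(19-j)/2}z_j-h_j$ for integers $z_j$ with $Z/2\leq z_j\leq3Z/2$. Then $0\leq x_j\leq2p^7Z$, so there are enough rows for all the replacements. The increase is $Mz_j^2/2$ minus a constant depending only on $p$ and $j$.

For an integer $r$ with $0\leq r\leq Z^2/4$, write $r=w_1^2+\dots+w_4^2$ by Lagrange's theorem, and let the $z_j$ be the eight numbers $Z\pm w_i$. Call the resulting partition $\gamma_r$. Since $\sum z_j^2=8Z^2+2r$, we have
\[
\Delta(\gamma_r)=\Delta(\gamma_0)+Mr.
\]
The size and the number of rows of $\gamma_r$ are multiples of $M$ that do not depend on $r$. Each part has the form $p^j-1$ with $4\leq j\leq20$, so $p$ divides $\Delta(\gamma_0)$.

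\medskip\noindent\emph{The bottom rows.}
Write $|X|-\Delta(\gamma_0)=pz$. We choose $\tau=(pu-1,(p-1)^m,s)$, with $1\leq u<p^3$, $0\leq m<M$ and $0\leq s<p$, such that
\begin{equation}\label{eq:tail}
\Delta(\tau)\equiv pz\pmod{p^{19}}\quad\text{and}\quad|\tau|\equiv1\pmod{p^2-1}.
\end{equation}
Here $\Delta(\tau)=p\Phi(m)$, where
\[
\Phi(m):=u\big((p-1)m+s\big)+(p-1)\binom m2+sm.
\]

Let $p$ be odd. Modulo $p$, the polynomial $2z-2\Phi(m)$ is a monic quadratic in $m$ with discriminant $(2s+1)^2+(2u-1)^2-1-8z$. Every element of $\F_p$ is a sum of two squares, so we can choose $s$ and the class of $u$ modulo $p$ to make this discriminant $1$. Within that class, choose $u$ with $pu-1+s\equiv1\pmod{p^2-1}$. Hensel's lemma gives a class of $m$ modulo $p^{19}$ that satisfies the first congruence in~\eqref{eq:tail}.

If $p=2$, take $u=1$ and $s=0$. Then $\Delta(\tau)-2z=m^2+m-2z$ has a simple root modulo $2$, and Hensel's lemma applies again. In either case we may also require $p^2-1$ to divide $m$, which gives the second congruence. Note that $|\tau|<p^{23}$.

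\medskip\noindent\emph{The top rows.}
Put $b:=p^{20}-1$, $S:=|\gamma_0|+|\tau|$ and $a_k:=n-kb-S$. For $k\geq0$ with $a_k\geq b$, let
\[
\lambda(k,r):=(a_k,b^k,\gamma_r,\tau)\vdash n,
\]
where $b^k$ stands for $k$ rows of length $b$. Then
\[
\Delta(\lambda(k,r))=(a_k+1)(n-a_k)+p^{20}\Big(b\binom k2+kS\Big)+\Delta(\gamma_0,\tau)+Mr,
\]
and $\Delta(\gamma_0,\tau)\equiv\Delta(\gamma_0)+\Delta(\tau)\equiv|X|\pmod{p^{19}}$.

Restrict $k$ to the class modulo $p^{20}$ for which $p^{20}$ divides $a_k+1$. Then $\lambda(k,r)$ satisfies the hypothesis of Lemma~\ref{lem:james}, and $\Delta(\lambda(k,r))\equiv|X|\pmod{p^{19}}$. Modulo $p^2-1$ we have $b\equiv0$ and $S\equiv1$, so $\Delta(\lambda(k,r))$ is congruent to $k$ plus a constant. We may thus restrict $k$ further, to one class modulo $pM$, so that
\[
\Delta(\lambda(k,0))\equiv|X|\pmod M.
\]

For the smallest permitted $k$, we have $n-a_k<p^{42}+n/16+p^{23}<n/4$. Hence $c(\lambda(k,0))\geq\binom{a_k}2-\binom{n-a_k+1}2>0$, and so $\Delta(\lambda(k,0))<|X|$. For the largest permitted $k$, we have $a_k\leq pMb<p^{42}$. Any $\lambda\vdash n$ with $\lambda_1=a$ satisfies
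\[
c(\lambda)=\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda_j'}2\leq\frac n2\Big(a-\frac na\Big),
\]
so for this $k$ we get $c(\lambda(k,0))<-1$ and $\Delta(\lambda(k,0))>|X|$.

Increasing $k$ by one moves $b$ boxes of the diagram, and so changes $\Delta$ by less than $2nb$. Between consecutive permitted values of $k$, the change is therefore less than $2p^{21}nM\leq MZ^2/4$. It follows that, for some permitted $k$,
\[
|X|-\Delta(\lambda(k,0))=Mr\quad\text{with an integer }0\leq r\leq Z^2/4.
\]
The partition $\lambda(k,r)$ has the required properties. \qed

\subsection{Proof of Corollary~\ref{cor:infinite}}

We use the following result of Ter\"av\"ainen~\cite[Theorem~1.4]{Teravainen}. Fix an integer $h\neq0$, and let $x\to\infty$. Let $f,g\colon\mathbb N\to[-1,1]$ be multiplicative functions, which may depend on $x$. Suppose that $f$ is asymptotically equidistributed on $[x,2x]$ among the residue classes to each fixed modulus. Then the logarithmic average of $f(m)g(m+h)$ over $x/\log(3x)\leq m\leq x$ differs by $o(1)$ from the product of the means of $f$ and $g$ on $[x,2x]$.

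Let $f$ be the indicator of the integers with no prime divisor above $x^{1/121}$. It is equidistributed in the required sense (see~\cite{Teravainen}), and its mean tends to the value $\rho>0$ of Dickman's function at $121$. Let $g$ be the indicator of the squarefree integers among them. Sieving out the squares of primes shows that its mean tends to $6\rho/\pi^2$. Since $g\leq f$,
\[
g(m)g(m+1)\geq f(m)g(m+1)+g(m)f(m+1)-f(m)f(m+1).
\]
By the result above with $h=\pm1$, the logarithmic average of the right-hand side tends to $(12/\pi^2-1)\rho^2>0$. So for all large $x$, some $m\geq x/\log(3x)$ has $g(m)g(m+1)=1$. For $n=m+1$, the number $\binom n2$ is squarefree and its prime divisors are at most $x^{1/121}\leq n^{1/120}$. Theorem~\ref{thm:small} now applies. \qed

\section{Questions and discussions}\label{sec:discussion}

The conjecture of Fang and Xia remains open. The range gained in Theorem~\ref{thm:golden} is narrow, and we have not proved that it contains infinitely many $n$ that Theorem~\ref{thm:FX} fails to exclude. By Corollary~\ref{cor:infinite}, a proof of the conjecture has to use more than the equation $\overline X\,\overline Y=\overline{S_n}$ and the integrality of the coefficients of $\overline Y$.

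One proposed route was to show that, for large $n$, the only $\lfloor(n-2)/2\rfloor$-transitive subsets of $S_n$ are $A_n$ and $S_n$ \cite[Conjecture~4.2]{FX}. This statement is false. For $k\leq n-2$, choose from each left coset of $S_{k+2}$ either its even half or its odd half. Any $k$-tuple is fixed by some transposition in $S_{k+2}$. Right multiplication by that transposition exchanges the two halves of every coset and does not change the image of the tuple. So all $2^{n!/(k+2)!}$ sets obtained in this way are $k$-transitive.

Theorem~\ref{thm:converse}(a) provides a statement of the same kind that is equivalent to the conjecture for $T_n$: for $n\geq4$, a set that is $\lambda$-transitive whenever $c(\lambda)\geq0$ has more than $n!/|T_n|$ elements.

For signed tilings, our results leave out repeated prime factors and the primes between $n^{1/120}$ and $\sqrt n$. We have not tried to optimize the exponent $1/120$.

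\begin{question}
Is there a constant $C$ such that, for all large $n$, a signed tiling by $X$ exists whenever every prime divisor of $|X|$ is at most $\sqrt n-C$?
\end{question}

\end{document}
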